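\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{A short proof of the classification of t-structures for discrete cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gratz and Zvonareva proved that the t-structures on a discrete cluster category of Dynkin type $A$ are in bijection with decorated non-crossing partitions. We give a short proof that needs only the description of the objects and morphisms of the category. In particular, it does not use the classification of torsion pairs. The main observation is that an aisle is determined by an equivalence relation on the marked points, which can be read off from the coaisle. We also recover the lattice structure on the set of t-structures.
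\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A t-structure \cite{BBD} cuts every object of a triangulated category into two pieces, one in the aisle and one in the coaisle. It is rare that all t-structures on a given category can be listed. One family where this is possible consists of the discrete cluster categories $\cC(\cZ)$ of Igusa and Todorov \cite{IT}. Here $\cZ$ is a discrete set of marked points on the circle with two-sided limit points $a_1,\dots,a_n$, and the indecomposable objects are arcs between marked points. Following work of Ng \cite{Ng} for $n=1$ and of Chang, Zhou and Zhu \cite{CZZ} for $n=2$, Gratz and Zvonareva \cite[Theorem 4.6]{GZ} found the answer for all $n$. It is phrased in terms of non-crossing partitions $\cP$ of $[n]=\{1,\dots,n\}$, decorated with a point $x_i$ between $a_i$ and $a_{i+1}$ for each $i$ (see Definition \ref{D:decorated}).

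\begin{thm}[Theorem \ref{T:classification}]\label{T:A}
The assignment
\[
 (\cP,\bx)\longmapsto \add\Big\{\text{arcs with both endpoints in } \bigcup_{i\in B}(a_i,x_i] \text{ for some } B\in\cP\Big\}
\]
is a bijection from the $\overline{\cZ}$-decorated non-crossing partitions of $[n]$ to the aisles of t-structures on $\cC(\cZ)$.
\end{thm}

The proof in \cite{GZ} starts from the theorem of Gratz, Holm and J{\o}rgensen \cite{GHJ} that torsion classes are the sets of arcs satisfying a Ptolemy condition and a condition on convergent sequences. That theorem in turn rests on a description of all precovering subcategories of $\cC(\cZ)$ and on a criterion of Iyama and Yoshino \cite{IY}. One then verifies the convergence condition case by case and, for the converse, produces all the arcs of an aisle by successive Ptolemy moves. Theorem \ref{T:A} has since been applied to metric completions by Cummings and Gratz \cite{CG}. Franchini \cite{F} has proved analogues of it, and of the theorem of \cite{GHJ}, for the Paquette--Y{\i}ld{\i}r{\i}m completion of $\cC(\cZ)$.

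In this paper we prove Theorem \ref{T:A} directly from the definition of a t-structure, for all $n\geq 1$. We use none of the results on torsion pairs just mentioned, and we never compute a cone or check closure under extensions.

The new ingredient is Lemma \ref{L:separation}. An arc $W=\{w_0,w_1\}$ divides the marked points into two \emph{half-open} intervals $(w_0,w_1]$ and $(w_1,w_0]$, and the lemma says that an arc joins these intervals exactly when it crosses $W$ or $\Sigma^{-1}W$. Since a coaisle $\cY$ is closed under $\Sigma^{-1}$, an arc lies in the aisle exactly when no arc of $\Sigma^{-1}\cY$ separates its endpoints in this sense. Not being separated is visibly a non-crossing equivalence relation, and its non-trivial classes turn out to be the sets $\bigcup_{i\in B}(a_i,x_i]$. This replaces all the Ptolemy moves.

The remaining ingredients have precedents. Describing one half of a torsion pair as the arcs that cross nothing in a shift of the other half is standard, see \cite{Ng,HJR,GHJ}. To construct t-structures we round the endpoints of an arc clockwise into the sets above. This formula for approximations is due to Gratz and Zvonareva \cite[Section 4.3]{GZ}, who derive it after the classification by computing cones, and who remark that factorisation of morphisms could be used instead. We follow that suggestion and use it as the existence proof. Finally, the last paragraph of Section \ref{S:t} proves the one instance of the convergence condition of \cite{GHJ} that we need, by an argument in the spirit of Holm and J{\o}rgensen's treatment of fountains \cite{HJ}.

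For completeness we also deduce the following consequence \cite[Theorem 5.2, Proposition 5.3]{GZ}, essentially as in that paper. The classification of thick subcategories in \cite{GZ} is a separate result, which we neither use nor reprove.

\begin{thm}[Theorem \ref{T:lattice}]
Ordered by inclusion, the aisles in $\cC(\cZ)$ form a lattice in which the meet is the intersection.
\end{thm}

\section{Set-up}

We work over a field $\bK$. Subcategories are full and closed under isomorphisms, finite direct sums and summands.

Fix an infinite discrete subset $\cZ\subseteq S^1$ with finitely many limit points $a_1,\dots,a_n$, each of which is approached from both sides. They are numbered anti-clockwise, with indices modulo $n$. A chain of inequalities between points of $S^1$ means that they occur in this order during one anti-clockwise turn. Every $z\in\cZ$ has a predecessor $z^-$ and a successor $z^+$ in $\cZ$, its {\bf neighbours}. Intervals run anti-clockwise and \emph{consist of points of $\cZ$ only}. We set $(a,a]=\varnothing$, and $[z,z]=\{z\}$ for $z\in\cZ$.

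The set $\cZ$ is the disjoint union of the intervals $\cZ_i=(a_i,a_{i+1})$, each of which is ordered like $\bZ$. Let $\overline{\cZ}_i$ be the chain obtained from $\cZ_i$ by adding a least element $a_i$ and a greatest element $a_{i+1}$. For $n=1$ we keep these two ends formally distinct. The subsets of $\cZ_i$ that are closed under predecessors are then the intervals $(a_i,x]$ with $x\in\overline{\cZ}_i$, where $x=a_i$ gives $\varnothing$ and $x=a_{i+1}$ gives $\cZ_i$.

An {\bf arc} is a set of two distinct points of $\cZ$ that are not neighbours. Two arcs {\bf cross} if they can be written as $\{u_0,u_1\}$ and $\{v_0,v_1\}$ with $u_0<v_0<u_1<v_1$. The {\bf discrete cluster category} $\cC(\cZ)$ is a $\bK$-linear Krull--Schmidt triangulated category. We use only the following basic properties, from \cite[Section 2.4]{IT}; see also \cite[Section 2]{GHJ}.
\begin{itemize}
\item[(C1)] The indecomposable objects, up to isomorphism, are the arcs, and $\Sigma\{u_0,u_1\}=\{u_0^-,u_1^-\}$.
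\item[(C2)] For arcs $X$ and $Y$, the space $\Hom(X,\Sigma Y)$ is one-dimensional if they cross and zero otherwise. Thus there is a non-zero morphism $\{u_0,u_1\}\to\{t_0,t_1\}$ if and only if, after possibly exchanging $u_0$ and $u_1$,
\begin{equation}\label{E:hom}
 u_0<t_0^+<u_1<t_1^+.
\end{equation}
\item[(C3)] If \eqref{E:hom} holds, a non-zero morphism $\{u_0,u_1\}\to\{t_0,t_1\}$ factors through an arc $S$ if and only if $S=\{s_0,s_1\}$ with $s_0\in[u_0,t_0]$ and $s_1\in[u_1,t_1]$.
\end{itemize}

\section{T-structures and non-crossing partitions}\label{S:t}

A {\bf t-structure} is a pair of subcategories $(\cX,\cY)$, the {\bf aisle} and the {\bf coaisle}, such that $\Sigma\cX\subseteq\cX$, $\Hom(\cX,\cY)=0$, and every object $T$ has an {\bf approximation triangle}
\[
 Z\to T\to Y\to\Sigma Z \qquad\text{with } Z\in\cX \text{ and } Y\in\cY.
\]
It follows at once that $\cY=\cX^\perp$ and $\cX={}^\perp\cY$, where $\perp$ refers to the vanishing of $\Hom$, that $\Sigma^{-1}\cY\subseteq\cY$, and that every morphism from an object of $\cX$ to $T$ factors through $Z$. In particular, the aisle determines the t-structure.

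A family of disjoint subsets of a cyclically ordered set, such as $[n]$ or $\cZ$, is {\bf non-crossing} if there are no $u<v<u'<v'$ with $u,u'$ in one member of the family and $v,v'$ in another.

\begin{definition}[{\cite[Definition 4.5]{GZ}}]\label{D:decorated}
A {\bf $\overline{\cZ}$-decorated non-crossing partition} of $[n]$ consists of a non-crossing partition $\cP$ of $[n]$ and a tuple $\bx=(x_1,\dots,x_n)$ with $x_i\in\overline{\cZ}_i$ such that
\begin{itemize}
\item[(D1)] if $x_i=a_i$, then $\{i\}$ is a block of $\cP$;
\item[(D2)] if $x_i=a_{i+1}$, then $i$ and $i+1$ lie in the same block of $\cP$.
\end{itemize}
\end{definition}

We call the non-empty sets of the form $\bigcup_{i\in B}(a_i,x_i]$, for $B\in\cP$, the {\bf regions} of $(\cP,\bx)$, and put
\[
 \cX(\cP,\bx)=\add\{\text{arcs with both endpoints in the same region}\}.
\]
By (D1), each of the intervals $(a_i,x_i]$ making up a region is non-empty.

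\begin{remark}\label{R:regions}
Regions and $\cX(\cP,\bx)$ make sense for any partition $\cP$ and any tuple $\bx$ satisfying (D1). In this generality, $\cP$ is non-crossing if and only if the family of regions is. Indeed, four indices at which two blocks cross give four points at which two regions cross, by choosing a point in each of the corresponding intervals $(a_i,x_i]$. Conversely, four such points lie in four different $\cZ_i$, because each $\cZ_i$ is an interval meeting at most one region.
\end{remark}

\subsection{Classification of t-structures}

\begin{thm}\label{T:classification}
The map $(\cP,\bx)\mapsto\cX(\cP,\bx)$ is a bijection from the $\overline{\cZ}$-decorated non-crossing partitions of $[n]$ to the aisles of t-structures on $\cC(\cZ)$.
\end{thm}

The two halves of the theorem are proved in the next two subsections.

\begin{proposition}\label{P:aisle}
For every $\overline{\cZ}$-decorated non-crossing partition $(\cP,\bx)$, the subcategory $\cX(\cP,\bx)$ is an aisle.
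\end{proposition}

\begin{proposition}\label{P:all}
Every aisle in $\cC(\cZ)$ equals $\cX(\cP,\bx)$ for some $\overline{\cZ}$-decorated non-crossing partition $(\cP,\bx)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:classification}]
Given the two propositions, it remains to recover $(\cP,\bx)$ from the arcs of $\cX(\cP,\bx)$. Their endpoints in $\cZ_i$ form the set $(a_i,x_i]$, which determines $x_i$. By (D1), distinct indices $i$ and $j$ share a block if and only if one of these arcs joins $\cZ_i$ to $\cZ_j$.
\end{proof}

\subsection{Approximation triangles}

Fix a $\overline{\cZ}$-decorated non-crossing partition $(\cP,\bx)$. Condition (D2) allows us to round any marked point clockwise into any region.

\begin{lemma}\label{L:round}
For every region $U$ and every $t\in\cZ$ there is a point $\lfloor t\rfloor_U\in U$ with $(\lfloor t\rfloor_U,t]\cap U=\varnothing$.
\end{lemma}

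\begin{proof}
If $t\in U$, take $t$ itself. Otherwise, go clockwise from $t$ and let $(a_i,x_i]$ be the first of the intervals making up $U$ that we reach. If $x_i=a_{i+1}$, then $n\geq2$ since $t\notin U$. By (D2) the interval $(a_{i+1},x_{i+1}]$ is then part of $U$ as well, and we would have reached it earlier. So $x_i\in\cZ$, and we take $\lfloor t\rfloor_U=x_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:aisle}]
Put $\cX=\cX(\cP,\bx)$. Regions are closed under predecessors, so $\Sigma\cX\subseteq\cX$. As direct sums of triangles are triangles, it suffices to find an approximation triangle with respect to $(\cX,\cX^\perp)$ for each arc $T=\{t_0,t_1\}$.

For each region $U$, let $T_U=\{\lfloor t_0\rfloor_U,\lfloor t_1\rfloor_U\}$ if this is an arc, and $T_U=0$ otherwise; see Figure \ref{F:pictures}. Choose a morphism $f_U$ spanning $\Hom(T_U,T)$, and complete the morphism $f$ with components $f_U$ to a triangle
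\[
 Z=\bigoplus_U T_U\xrightarrow{\ f\ }T\longrightarrow Y\longrightarrow\Sigma Z.
\]
Clearly $Z\in\cX$. Let $X=\{u_0,u_1\}$ be an arc with endpoints in a region $U$, and write $s_k=\lfloor t_k\rfloor_U$ for $k=0,1$. We must show that $\Hom(X,Y)=0$. By the long exact sequence, this follows from the next two claims.

\smallskip
\emph{The map $\Hom(X,f)$ is surjective.} Let $g\colon X\to T$ be non-zero, and label the endpoints of $X$ so that \eqref{E:hom} holds. Since $u_k\in U$, we have $s_k\in[u_k,t_k]$. In particular $s_0<t_0^+<s_1<t_1^+$, so $\{s_0,s_1\}$ is an arc. By (C3), $g$ factors through $T_U$, and hence through $f_U$.

\smallskip
\emph{The map $\Hom(\Sigma^{-1}X,f)$ is injective.} By Remark \ref{R:regions}, the only summand of $Z$ that $X$ can cross is $T_U$. By (C2), the space $\Hom(\Sigma^{-1}X,Z)$ is therefore zero unless $X$ crosses $T_U$, in which case it is one-dimensional. In that case, label the endpoints of $X$ so that $u_0<s_0<u_1<s_1$. As $(s_k,t_k]$ contains no point of $U$, we get
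\[
 u_0<s_0\leq t_0<u_1<s_1\leq t_1 .
\]
By (C2) and (C3), there is a non-zero morphism $\Sigma^{-1}X=\{u_0^+,u_1^+\}\to T$ factoring through $f_U$. So $\Hom(\Sigma^{-1}X,f)$ is a non-zero map from a one-dimensional space.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.9]
 \fill[gray!30] (0:1) arc (0:40:1) -- (150:1) arc (150:200:1) -- cycle;
 \draw (0,0) circle (1);
 \draw[ultra thick] (0:1) arc (0:40:1);
 \draw[ultra thick] (150:1) arc (150:200:1);
 \draw (90:1) -- (280:1);
 \draw[dashed] (40:1) -- (200:1);
 \foreach \a in {0,150} \filldraw[fill=white] (\a:1) circle (0.045);
 \foreach \a in {40,90,200,280} \fill (\a:1) circle (0.035);
 \node at (90:1.16) {$t_0$};
 \node at (280:1.16) {$t_1$};
 \node at (38:1.3) {$\lfloor t_0\rfloor_U$};
 \node at (198:1.35) {$\lfloor t_1\rfloor_U$};
 \node at (0.28,-0.6) {$T$};
 \node at (-0.42,0.17) {$T_U$};
 \begin{scope}[xshift=3.4cm]
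  \draw (0,0) circle (1);
  \draw[ultra thick] (-78:1) arc (-78:78:1);
  \draw[ultra thick] (102:1) arc (102:258:1);
  \draw (258:1) -- (78:1);
  \draw[dashed] (282:1) -- (102:1);
  \foreach \a in {78,102,258,282} \fill (\a:1) circle (0.035);
  \node at (258:1.18) {$w_0$};
  \node at (282:1.18) {$w_0^+$};
  \node at (78:1.18) {$w_1$};
  \node at (102:1.18) {$w_1^+$};
  \node at (0.28,0.45) {$W$};
  \node at (-0.45,0.45) {$\Sigma^{-1}W$};
 \end{scope}
\end{tikzpicture}
\caption{Left: rounding an arc $T$ into a region $U$, drawn in bold, with limit points in white. Right: the two sides of an arc $W$, drawn in bold.}
\label{F:pictures}
\end{figure}

\subsection{Aisles and separation}

The {\bf sides} of an arc $W=\{w_0,w_1\}$ are the intervals
\[
 (w_0,w_1]=[w_0^+,w_1] \qquad\text{and}\qquad (w_1,w_0]=[w_1^+,w_0].
\]
They partition $\cZ$. Their last points are the endpoints of $W$, and their first points are the endpoints of $\Sigma^{-1}W$; see Figure \ref{F:pictures}. We say that $W$ {\bf separates} two points of $\cZ$ if they lie on different sides.

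\begin{lemma}\label{L:separation}
An arc $W$ separates the endpoints of an arc $X$ if and only if $X$ crosses $W$ or $\Sigma^{-1}W$.
\end{lemma}

\begin{proof}
The arc $X$ crosses $W$ if and only if it joins the two sides and avoids both last points. It crosses $\Sigma^{-1}W$ if and only if it joins the two sides and avoids both first points. So we only need to rule out that $X$ joins the two sides and contains both a first and a last point. These would be distinct, as each side has at least two points. They would therefore be the first point of one side and the last point of the other. But such points are neighbours, and $X$ is an arc.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:all}]
Let $(\cX,\cY)$ be a t-structure. For $u,v\in\cZ$, write $u\sim v$ if no arc of $\Sigma^{-1}\cY$ separates $u$ and $v$. This is an equivalence relation. Its classes are non-crossing, since any two of them lie in complementary intervals.

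Since $\cX={}^\perp\cY$, an arc lies in $\cX$ if and only if it crosses no arc of $\Sigma^{-1}\cY$. As $\Sigma^{-1}\cY$ is closed under $\Sigma^{-1}$, Lemma \ref{L:separation} gives
\begin{equation}\label{E:relation}
 \{u,v\}\in\cX \iff u\sim v \qquad\text{for every arc }\{u,v\}.
\end{equation}
Moreover, $u\sim v$ implies $u^-\sim v^-$: if $W$ separates $u^-$ and $v^-$, then $\Sigma^{-1}W$ separates $u$ and $v$.

\smallskip
Call a class {\bf large} if it has at least two elements. \emph{Large classes are closed under predecessors.} To see this, let $u\sim v$ with $u\neq v$, so that also $u^-\sim v^-$. If $v=u^-$ or $u=v^-$, then $u\sim u^-$ immediately. Otherwise $u^-<u<v^-<v$, and $u\sim u^-$ because the classes are non-crossing.

Any two non-empty subsets of $\cZ_i$ closed under predecessors intersect. Hence at most one large class meets $\cZ_i$, and it does so in an interval $(a_i,x_i]$. If there is no such class, put $x_i=a_i$. Let $\cP$ be the partition of $[n]$ in which distinct $i$ and $j$ share a block when some large class meets both $\cZ_i$ and $\cZ_j$. By construction, (D1) holds and the regions of $(\cP,\bx)$ are the large classes. So $\cP$ is non-crossing by Remark \ref{R:regions}, and $\cX=\cX(\cP,\bx)$ by \eqref{E:relation}.

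\smallskip
It remains to check (D2), which is automatic for $n=1$. Let $n\geq2$ and $x_i=a_{i+1}$. Pick $u\in\cZ_i$ and $t\in\cZ_{i+1}$, and let $Z\to\{u,t\}$ be the first morphism of an approximation triangle. Choose $v\in\cZ_i$ larger than $u^+$ and larger than all endpoints in $\cZ_i$ of the finitely many indecomposable summands of $Z$. Then $\{u,v\}\in\cX$. By (C2) there is a non-zero morphism $\{u,v\}\to\{u,t\}$, and it factors through $Z$. Thus some non-zero morphism between these arcs factors through an indecomposable summand of $Z$. By (C3), this summand is $\{u,s\}$ with $s\in[v,t]$, and the choice of $v$ forces $s\in\cZ_{i+1}$. Since $\{u,s\}\in\cX$, the indices $i$ and $i+1$ share a block.
\end{proof}

\section{Lattice structure}

The non-crossing partitions of $[n]$, ordered by refinement, form a lattice in which the blocks of $\cP\wedge\cP'$ are the non-empty intersections of a block of $\cP$ with a block of $\cP'$ \cite{K}. We compare decorations, and take their minima and maxima, componentwise in the chains $\overline{\cZ}_i$.

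\begin{thm}\label{T:lattice}
Ordered by inclusion, the aisles in $\cC(\cZ)$ form a lattice. For $\cX=\cX(\cP,\bx)$ and $\cX'=\cX(\cP',\bx')$ we have
\[
 \cX\wedge\cX'=\cX\cap\cX'=\cX(\cP\wedge\cP',\min\{\bx,\bx'\})
 \qquad\text{and}\qquad
 \cX\vee\cX'=\cX(\cP\vee\cP',\max\{\bx,\bx'\}).
\]
\end{thm}

\begin{proof}
A singleton block of $\cP$ or of $\cP'$ is a block of $\cP\wedge\cP'$. A singleton block $\{i\}$ of both is a block of $\cP\vee\cP'$, because splitting $\{i\}$ off $[n]$ gives a non-crossing common upper bound. If $i$ and $i+1$ share a block in both partitions, they do so in the meet, and if they share a block in one of them, they do so in the join. Hence both pairs in the statement satisfy (D1) and (D2). They are therefore the meet and the join for the componentwise order on decorated partitions.

It remains to compare this order with inclusion. The regions of $(\cP\wedge\cP',\min\{\bx,\bx'\})$ are the non-empty intersections of a region of $(\cP,\bx)$ with a region of $(\cP',\bx')$, so its aisle is $\cX\cap\cX'$. By the injectivity in Theorem \ref{T:classification}, we have $\cX\cap\cX'=\cX$ if and only if $\cP\leq\cP'$ and $\bx\leq\bx'$. Thus the bijection of Theorem \ref{T:classification} is an isomorphism of posets.
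\end{proof}

\begin{thebibliography}{GHJ}

\bibitem[BBD]{BBD}
A.~A. Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[CZZ]{CZZ}
H.~Chang, Y.~Zhou and B.~Zhu, \emph{Cotorsion pairs in cluster categories of type $A_\infty^\infty$}, J. Combin. Theory Ser. A \textbf{156} (2018), 119--141.

\bibitem[CG]{CG}
C.~Cummings and S.~Gratz, \emph{Metric completions of discrete cluster categories}, arXiv:2407.17369.

\bibitem[F]{F}
S.~Franchini, \emph{Torsion pairs, t-structures, and co-t-structures for completions of discrete cluster categories}, arXiv:2403.08735.

\bibitem[GHJ]{GHJ}
S.~Gratz, T.~Holm and P.~J{\o}rgensen, \emph{Cluster tilting subcategories and torsion pairs in Igusa--Todorov cluster categories of Dynkin type $A_\infty$}, Math. Z. \textbf{292} (2019), 33--56. Numbering as in arXiv:1711.07528.

\bibitem[GZ]{GZ}
S.~Gratz and A.~Zvonareva, \emph{Lattices of t-structures and thick subcategories for discrete cluster categories}, J. Lond. Math. Soc. (2) \textbf{107} (2023), 973--1001. Numbering as in arXiv:2110.08606.

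\bibitem[HJ]{HJ}
T.~Holm and P.~J{\o}rgensen, \emph{On a cluster category of infinite Dynkin type, and the relation to triangulations of the infinity-gon}, Math. Z. \textbf{270} (2012), 277--295.

\bibitem[HJR]{HJR}
T.~Holm, P.~J{\o}rgensen and M.~Rubey, \emph{Ptolemy diagrams and torsion pairs in the cluster category of Dynkin type $A_n$}, J. Algebraic Combin. \textbf{34} (2011), 507--523.

\bibitem[IT]{IT}
K.~Igusa and G.~Todorov, \emph{Cluster categories coming from cyclic posets}, Comm. Algebra \textbf{43} (2015), 4367--4402.

\bibitem[IY]{IY}
O.~Iyama and Y.~Yoshino, \emph{Mutation in triangulated categories and rigid Cohen--Macaulay modules}, Invent. Math. \textbf{172} (2008), 117--168.

\bibitem[K]{K}
G.~Kreweras, \emph{Sur les partitions non crois\'ees d'un cycle}, Discrete Math. \textbf{1} (1972), 333--350.

\bibitem[Ng]{Ng}
P.~Ng, \emph{A characterization of torsion theories in the cluster category of Dynkin type $A_\infty$}, arXiv:1005.4364.

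\end{thebibliography}

\end{document}
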